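\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\bs}{\sqsubseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\cf}{cf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Linear refinements at uncountable cardinals]{Linear refinements and the Malliaris--Shelah theorem at uncountable cardinals}
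\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pseudointersection number, tower number, linear refinement, generalized Baire space, ultrafilter}
\subjclass{Primary: 03E17; Secondary: 03E05}

\begin{document}

\begin{abstract}
Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. We prove in ZFC that the pseudointersection number $\fp(\kappa)$ and the tower number $\ft(\kappa)$ are equal whenever $\fp(\kappa)<\kappa^{+\omega}$. Thus, the Malliaris--Shelah theorem holds at $\kappa$ in every model of $2^\kappa<\kappa^{+\omega}$. Under the Singular Cardinal Hypothesis, it holds whenever $\fp(\kappa)$ is a successor cardinal. The case known before was $\fp(\kappa)=\kappa^+$. We also prove a version of the Malliaris--Shelah theorem that needs no assumption on $\fp(\kappa)$: every filter with fewer than $\ft(\kappa)$ generators is diagonalized by a $\kappa$-sequence of ultrafilters that concentrate on bounded sets.
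\end{abstract}

\maketitle

\section{Overview}

\subsection{The pseudointersection and tower numbers}
Throughout, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular, $\kappa$ is regular. For general background, see \cite{Jech}.

A set is \emph{small} if its cardinality is less than $\kappa$. We write $A\as B$ when $A\sm B$ is small. A family $\cA\sub[\kappa]^\kappa$ is \emph{$\kappa$-centered} if the intersection of each small subfamily has cardinality $\kappa$. A set $P\in[\kappa]^\kappa$ with $P\as A$ for all $A\in\cA$ is a \emph{pseudointersection} of $\cA$. We use the same terms for subsets of any set of cardinality $\kappa$. A statement about $k<\kappa$ holds \emph{eventually} if it holds for all large enough $k$. The threshold may depend on all other parameters of the statement.

\begin{defn}[\cite{SS,Garti}]
The \emph{pseudointersection number} $\fp(\kappa)$ is the least size of a $\kappa$-centered family without a pseudointersection. The \emph{tower number} $\ft(\kappa)$ is the least length of a $\kappa$-centered, $\as$-decreasing sequence without a pseudointersection.
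\end{defn}

Let $\fb(\kappa)$ be the least size of a subset of $\kappa^\kappa$ that is not eventually dominated by a single function. We use the known inequalities
$$\kappa<\fp(\kappa)\le\ft(\kappa)\le\fb(\kappa),$$
see \cite{SS} and \cite[Lemma 31]{BFFM}.

For the classic numbers, Rothberger \cite{Roth} proved that $\fp=\aleph_1$ implies $\ft=\aleph_1$. Even the next case, $\fp=\aleph_2$, remained open until Malliaris and Shelah \cite{MS} proved that $\fp=\ft$. Whether their theorem extends to uncountable cardinals is the main question of Fischer, Montoya, Schilhan and Soukup \cite{FMSS}, who relate it to gaps of slaloms. The question is also recorded in \cite{BG}. The closest earlier result is Garti's analogue of Rothberger's theorem \cite{Garti}: if $\fp(\kappa)=\kappa^+$, then $\ft(\kappa)=\kappa^+$. It gives $\fp(\kappa)=\ft(\kappa)$ when $\cf(2^\kappa)\le\kappa^{++}$. To our knowledge, no larger value of $\fp(\kappa)$ was known to imply the equality.

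Our main result (Theorem \ref{thm:main}) is that
$$\text{if $\fp(\kappa)$ is a successor cardinal, then }\ft(\kappa)\le\fp(\kappa)^{<\kappa}.$$
It follows, in ZFC, that $\fp(\kappa)=\ft(\kappa)$ whenever $\fp(\kappa)<\kappa^{+\omega}$. This answers the question positively in all models of $\cf(2^\kappa)<\kappa^{+\omega}$. For example, the Continuum Hypothesis and $2^{\aleph_1}<\aleph_\omega$ imply that $\fp(\aleph_1)=\ft(\aleph_1)$. Under the Singular Cardinal Hypothesis, we obtain the equality for every successor value of $\fp(\kappa)$. We do not treat, and do not claim, the equality when $\fp(\kappa)$ is a limit cardinal.

\subsection{Linear refinements and ultrafilters}

\begin{defn}
A \emph{linear refinement} of a family $\cA\sub[\kappa]^\kappa$ is a $\kappa$-centered, $\as$-decreasing sequence such that each member of $\cA$ almost contains one of its terms.
\end{defn}

For $\kappa=\omega$, this is the notion studied by Machura, Shelah and Tsaban \cite{MST}. Our starting point is their method of constructing linear refinements \cite[Lemma 2.1 and Theorem 2.2]{MST}. One refines the given sets one at a time. At each step, one assembles from finite pieces a pseudointersection of the earlier choices that is \emph{positive}, that is, compatible with the entire family. The method descends from Rothberger's proof, and related recursions appear in \cite{Sh885,Garti,FMSS}.

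At an uncountable cardinal, this recursion may break down at step $\omega$, since a decreasing sequence of positive sets may have empty intersection. We therefore carry it out with closed sets of ultrafilters, where compactness takes care of the short limit steps. This gives the following result (Theorem \ref{thm:uf}), with no assumption on $\fp(\kappa)$.
\begin{quote}
Let $\cA$ be a family of fewer than $\ft(\kappa)$ subsets of $\kappa$ whose finite intersections have cardinality $\kappa$. Then there are ultrafilters $u_j$ on $\kappa$, for $j<\kappa$, such that $u_j$ contains a small subset of $\kappa\sm j$ and each $A\in\cA$ belongs to $u_j$ eventually.
\end{quote}
For $\kappa=\omega$ these ultrafilters are principal, and the statement is exactly $\ft\le\fp$. Section \ref{sec:uf} does not use that $\kappa$ is uncountable. The combinatorial core of its main lemma, Lemma \ref{lem:core}, is adapted from the argument by which Malliaris and Shelah rule out asymmetric cuts \cite{MS}. The labels on pairs, the coloring and the final pigeonhole argument are their ideas.

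In Section \ref{sec:sets} we return from ultrafilters to sets. We show that a $\kappa$-centered family of size $\lambda^+$ can be refined linearly modulo a filter with $\lambda$ generators, when $\lambda<\fp(\kappa)$ and $\lambda^+<\fb(\kappa)$. A single positive pseudointersection of that filter then yields a linear refinement, with no limit steps to pass.

\section{Results on ultrafilters}\label{sec:uf}

We repeatedly use the following restatement of the definition of $\fb(\kappa)$.

\begin{lem}\label{lem:capture}
Given fewer than $\fb(\kappa)$ functions from $\kappa$ into a set of cardinality $\kappa$, there are small sets $I_k$, for $k<\kappa$, such that each given function $x$ satisfies $x(k)\in I_k$ eventually.\qed
\end{lem}

\subsection{Tame sets}
Let $\bH$ be the set of all sets with small transitive closure. It has cardinality $\kappa$, and its small subsets are among its elements. Write $\bH$ as the union of an increasing sequence $\seq{\bH_k:k<\kappa}$ of small sets.

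Let $K\sub\beta\bH$ be the space of ultrafilters on $\bH$ that contain a small set. For $A\sub\bH$, the set $\widehat A=\{u\in K:A\in u\}$ is clopen in $K$, and it is compact if $A$ is small. Put $K_k=\widehat{\bH_k}$. A subset of $K$ is \emph{bounded} if it is contained in some $K_k$. Compact sets are bounded, and so are unions of fewer than $\kappa$ bounded sets. We write $T\bs T'$ when $T\sm T'$ is bounded. A function $\varphi\colon S\to\bH$, where $S\sub\bH$, induces a continuous map from $\widehat S$ to $K$, given by $\varphi(u)=\{A\sub\bH:\varphi^{-1}[A]\in u\}$.

The space $K$ may have more than $\kappa$ points. We therefore fix a large regular $\chi$ and a model $M\prec H(\chi)$ of cardinality $\kappa$ such that $\kappa\in M$ and $M$ is closed under sequences of length less than $\kappa$. Then $\bH\cup\{\bH,K\}\sub M$.

\begin{defn}
A set $T\sub K$ is \emph{tame} if it is closed in $K$ and $T\cap K_k\in M$ for all $k$. A family of tame sets is \emph{centered} if its finite intersections are unbounded. A \emph{tame pseudointersection} of the family is an unbounded tame set $P$ with $P\bs T$ for every member $T$. A sequence $\seq{u_j:j<\kappa}$ is \emph{escaping} if $u_j\in(K\cap M)\sm K_j$ for all $j$.
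\end{defn}

\begin{lem}\label{lem:tame}
\mbox{}
\begin{enumerate}
\item For each $S\sub\bH$, the set $\widehat S$ is tame. If $\varphi\colon S\to\bH$ and $T$ is tame, then $\{u\in\widehat S:\varphi(u)\in T\}$ is tame.
\item The intersection of a small family of tame sets is tame. If the family is centered, then its intersection is unbounded.
\item Every unbounded tame set contains an escaping sequence.
\item For $j<\kappa$, let $c_j\in M$ be a nonempty compact subset of $K\sm K_j$. Then the closure $P$ of $\bigcup_jc_j$ is tame and unbounded. Moreover, $P\bs T$ for each closed set $T$ that contains $c_j$ eventually.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both sets are closed. Fix $k$, let $s=S\cap\bH_k$, and take $l$ with $\varphi[s]\sub\bH_l$. The intersections of our sets with $K_k$ are definable from $s$, $\varphi\rest s$ and $T\cap K_l$, which are in $M$.

(2) Tameness follows from the closure of $M$ under short sequences. Suppose that the family is centered, and fix $k$. In each finite intersection choose a point outside $K_k$. All of these points lie in one set $K_l\sm K_k$. As this set is compact, it meets the intersection of the whole family.

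(3) If $T$ is tame and unbounded, then for each $j$ there is $l$ such that $(T\cap K_l)\sm K_j$ is nonempty. This set belongs to $M$, and thus has an element in $M$.

(4) Let $P_k$ be the closure of $\bigcup_{j<k}c_j$. It is bounded and belongs to $M$. As $K_k$ is open, $P\cap K_k=P_k\cap K_k$. If $T$ is closed and contains $c_j$ for all $j\ge k$, then $P\sub P_k\cup T$. Clearly, $P$ is unbounded.
\end{proof}

\begin{lem}\label{lem:tower}
Every $\bs$-decreasing sequence of unbounded tame sets, of length less than $\ft(\kappa)$, has a tame pseudointersection.
\end{lem}
\begin{proof}
We may assume that the sequence is $\seq{T_\alpha:\alpha<\theta}$, with $\theta$ regular. If $\theta<\kappa$, use Lemma \ref{lem:tame}(2).

Assume that $\theta\ge\kappa$. Choose an escaping sequence $\seq{u^\alpha_k:k<\kappa}$ in each $T_\alpha$. By Lemma \ref{lem:capture}, there are small sets $I_k\sub(K\cap M)\sm K_k$ such that, for each $\alpha$, $u^\alpha_k\in I_k$ eventually. Let $L=\bigcup_kI_k$. A subset of $L$ is bounded if and only if it is small. Thus, the sets $T_\alpha\cap L$ have cardinality $\kappa$ and are $\as$-decreasing. They form a $\kappa$-centered family, because small subsets of $\theta$ are bounded in $\theta$.

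As $\theta<\ft(\kappa)$, this family has a pseudointersection $X\sub L$. Choose $v_j\in X\sm K_j$ for $j<\kappa$, and apply Lemma \ref{lem:tame}(4) to the sets $\{v_j\}$.
\end{proof}

For a cardinal $\mu\ge\kappa$, consider the following assertion.
\begin{itemize}
\item[$\sP(\mu)$:] Every centered family of at most $\mu$ tame sets has a tame pseudointersection.
\end{itemize}
Taking intersections of initial segments, we obtain $\sP(\kappa)$ from Lemmas \ref{lem:tame}(2) and \ref{lem:tower}. By Lemma \ref{lem:tame}(1) and (3), we also have the following.

\begin{lem}\label{lem:seq}
Assume $\sP(\mu)$. Let $\cA$ be a family of at most $\mu$ subsets of $\bH$ whose finite intersections have cardinality $\kappa$. Then there is an escaping sequence $\seq{u_j:j<\kappa}$ such that each $A\in\cA$ belongs to $u_j$ eventually.\qed
\end{lem}

\subsection{Neighborhoods}
We equip $\bH^\kappa$ with the topology generated by the sets $[t]=\{y:t\sub y\}$, for $t\in\bH^{<\kappa}$. For $w\sub\bH^{<\kappa}$, let $[w]=\bigcup_{t\in w}[t]$. A \emph{neighborhood} of a set $Y\sub\bH^\kappa$ is an open set containing $Y$. Consider the following assertion.
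\begin{itemize}
\item[$\sN(Y,\mu)$:] For each family $\cO$ of at most $\mu$ neighborhoods of $Y$, there is a decreasing sequence $\seq{U_k:k<\kappa}$ of neighborhoods of $Y$ such that every member of $\cO$ contains some $U_k$.
\end{itemize}

Suppose that a small set $w_h\sub\bH^{<\kappa}$ is given for each $h\in\bH$. For $u\in K$, let
$$\lim\nolimits_u[w_h]=\bigl\{y\in\bH^\kappa:\{h:y\in[w_h]\}\in u\bigr\}.$$
\emph{This set is open.} Indeed, take a small $s\in u$, and let $\zeta<\kappa$ bound the lengths of all members of $\bigcup_{h\in s}w_h$. Whether $y$ belongs to the set depends only on $y\rest\zeta$.

\begin{lem}\label{lem:PN}
If $\sP(\mu)$ holds and $|Y|\le\mu$, then $\sN(Y,\mu)$ holds.
\end{lem}
\begin{proof}
Let $\cO$ be given. List the finite subsets of $\bH^{<\kappa}$ as $w_h$, for $h\in\bH$, each appearing $\kappa$ times. Lemma \ref{lem:seq} applies to the family of the sets
$$\{h:y\in[w_h]\}\quad(y\in Y),\qquad \{h:[w_h]\sub O\}\quad(O\in\cO).$$
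For the resulting ultrafilters, put $N_j=\lim_{u_j}[w_h]$. Each $y\in Y$ is eventually in $N_j$, and each $O\in\cO$ eventually contains $N_j$. Take $U_k=\bigcup_{j\ge k}N_j$.
\end{proof}

\begin{lem}\label{lem:diag}
Assume $\sN(Y,\mu)$, where $\kappa\le\mu<\fb(\kappa)$. Given at most $\mu$ sequences $\seq{O^\beta_k:k<\kappa}$ of neighborhoods of $Y$, there are neighborhoods $V_k$ of $Y$ such that, for each $\beta$, $V_k\sub O^\beta_k$ eventually.
\end{lem}
\begin{proof}
Apply $\sN(Y,\mu)$ to all sets $O^\beta_k$, and choose $f_\beta\in\kappa^\kappa$ with $U_{f_\beta(k)}\sub O^\beta_k$. Let $f$ eventually dominate each $f_\beta$, and put $V_k=U_{f(k)}$.
\end{proof}

The next lemma passes from fewer than $\mu$ neighborhoods to $\mu$ of them.

\begin{lem}\label{lem:core}
Let $\kappa<\mu<\ft(\kappa)$, and assume $\sP(\nu)$ for all cardinals $\nu$ with $\kappa\le\nu<\mu$. Then $\sN(Y,\mu)$ holds whenever $|Y|<\mu$.
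\end{lem}
\begin{proof}
We use induction on $|Y|$. If $Y$ is small, take $U_k=\bigcup_{y\in Y}[y\rest k]$. Otherwise, let $\theta=\cf(|Y|)$, and write $Y$ as an increasing union of sets $Y_\alpha$, for $\alpha<\theta$, of smaller cardinality. Note that $\theta^+\le\mu$. Fix a coloring $c\colon[\mu]^2\to\theta$ such that, for each $\delta<\theta^+$, the map $\gamma\mapsto c(\gamma,\delta)$ is injective on $\delta$. Let $O_\delta$, for $\delta<\mu$, be neighborhoods of $Y$.

\smallskip
\emph{Step 1: Reduction to small sets.}
Using Lemmas \ref{lem:PN} and \ref{lem:diag} at cardinals below $\mu$, choose by recursion on $\delta<\mu$ neighborhoods $U^\delta_k\sub O_\delta$ of $Y$ such that, for $\beta<\delta$, $U^\delta_k\sub U^\beta_k$ eventually. By the inductive hypothesis and Lemma \ref{lem:diag}, there are neighborhoods $V^\alpha_k$ of $Y_\alpha$ such that, for each $\delta<\mu$, $V^\alpha_k\sub U^\delta_k$ eventually.

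As $\mu<\fb(\kappa)$, there is $f\in\kappa^\kappa$ such that each of the inclusions
$$[y\rest f(k)]\sub U^\delta_k\quad(y\in Y,\ \delta<\mu),\qquad [y\rest f(k)]\sub V^\alpha_k\quad(\alpha<\theta,\ y\in Y_\alpha)$$
holds eventually. Take small sets $I_k\sub\bH^{f(k)}$ such that, for each $y\in Y$, $y\rest f(k)\in I_k$ eventually. Put
$$W_\delta(k)=\{t\in I_k:[t]\sub U^\delta_k\},\qquad D_\alpha(k)=\{t\in I_k:[t]\sub V^\alpha_k\}.$$
For all $\beta<\delta<\mu$, $\alpha<\theta$ and $y\in Y_\alpha$, we have, eventually,
\begin{equation}\label{eq:gap}
D_\alpha(k)\sub W_\delta(k)\sub W_\beta(k),\qquad [W_\beta(k)]\sub O_\beta,\qquad y\in[D_\alpha(k)].
\end{equation}

By Lemma \ref{lem:capture}, there are small families $J_k$ of subsets of $I_k$ such that each $W_\delta(k)$ and each $D_\alpha(k)$ is eventually in $J_k$. We may assume that $\emptyset\in J_k$ and that $J_k$ is closed under finite unions. Choose also $g_\delta\in\kappa^\kappa$, for $\delta<\mu$, and a positive function $g\in\kappa^\kappa$ such that, for $\beta<\delta$, $g_\beta(k)<g_\delta(k)<g(k)$ eventually. Changing each of the functions $W_\delta$, $D_\alpha$ and $g_\delta$ on a small set, we may assume that $W_\delta(k),D_\alpha(k)\in J_k$ and $g_\delta(k)<g(k)$ for all $k$.

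\smallskip
\emph{Step 2: Records.}
A \emph{record of level $k$} is a quadruple $h=(k,x,m,d)$, where $x$ is a finite subset of $g(k)$, $m\colon x\to J_k$, $d\colon[x]^2\to J_k$, and
\begin{equation}\label{eq:record}
d(n,n')\sub m(n)\quad\text{or}\quad d(n,n')\sub m(n')
\end{equation}
for all distinct $n,n'\in x$. We call the elements of $x$ \emph{positions}. Let $S\sub\bH$ be the set of records, and $S_{<k}$ the set of records of level less than $k$. Each $S_{<k}$ is small, and a subset of $\widehat S$ is bounded if and only if it is contained in some $\widehat{S_{<k}}$. Therefore, under a map induced by a level-preserving function between sets of records, a set is bounded if and only if its image is.

For $\delta<\mu$, define $\varphi_\delta\colon S\to S$ as follows. Given a record of level $k$, delete the positions greater than $g_\delta(k)$, restrict $m$ and $d$ accordingly, and replace each remaining value $m(n)$ by $m(n)\cup W_\delta(k)$. The result is a record of level $k$. For $\beta<\delta$,
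\begin{equation}\label{eq:commute}
\varphi_\beta\circ\varphi_\delta=\varphi_\beta\quad\text{on all records of large enough level.}
\end{equation}

Let $a\sub\mu$ be a finite set with maximum $\delta$. Let $R_a$ be the set of records $h=(k,x,m,d)$ such that $\varphi_\delta(h)=h$ and, writing $n_\gamma=g_\gamma(k)$:
\begin{itemize}
\item the ordinals $n_\gamma$, for $\gamma\in a$, are distinct members of $x$;
\item $m(n_\gamma)=W_\delta(k)$ for all $\gamma\in a$;
\item $d(n_\gamma,n_{\gamma'})=D_{c(\gamma,\gamma')}(k)$ for all distinct $\gamma,\gamma'\in a$.
\end{itemize}
If $a\sub a'$ have the same maximum, then $R_{a'}\sub R_a$.

Let $\max a=\beta<\delta$. We claim that, for each $h\in R_a$ of large enough level, there is a record $\psi(h)$ of the same level with
\begin{equation}\label{eq:extend}
\psi(h)\in R_{a\cup\{\delta\}}\quad\text{and}\quad\varphi_\beta(\psi(h))=h.
\end{equation}
Add to $h$ the position $n_\delta$, which is greater than all old positions. Call the positions $n_\gamma$, for $\gamma\in a\cup\{\delta\}$, \emph{marked}. Set $m(n)=W_\delta(k)$ at all marked positions, and keep the other values of $m$ and all old values of $d$. Put $d(n_\gamma,n_\delta)=D_{c(\gamma,\delta)}(k)$ for $\gamma\in a$, and $d(n,n_\delta)=\emptyset$ for unmarked $n$.

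We verify \eqref{eq:record}. For two marked positions it follows from \eqref{eq:gap}, and for two unmarked positions nothing has changed. For an unmarked position and $n_\delta$ it is trivial. Finally, let $n$ be unmarked and $\gamma\in a$. As $\varphi_\beta(h)=h$, the set $m(n)$ contains $W_\beta(k)$, which is the old value of $m(n_\gamma)$. Thus, either alternative of \eqref{eq:record} in $h$ gives $d(n,n_\gamma)\sub m(n)$. This shows that $\psi(h)$ is a record. Now \eqref{eq:extend} follows from $W_\delta(k)\sub W_\beta(k)$.

\smallskip
\emph{Step 3: A decreasing sequence of tame sets.}
By recursion on $\delta<\mu$, we choose a tame pseudointersection $X_\delta\sub\widehat S$ of the family
\begin{equation}\label{eq:family}
\{T_\beta:\beta<\delta\}\cup\{\widehat{R_a}:\max a=\delta\},
\end{equation}
and put $T_\delta=\{u\in\widehat S:\varphi_\delta(u)\in X_\delta\}$.

Once $X_\delta$ is chosen, $T_\delta$ is tame. It is unbounded, since it contains $X_\delta\cap\widehat{R_{\{\delta\}}}$. Let $\beta<\delta$. For all $u\in T_\delta$ outside a bounded set, we have $\varphi_\delta(u)\in T_\beta$ and, by \eqref{eq:commute}, $\varphi_\beta(u)=\varphi_\beta(\varphi_\delta(u))\in X_\beta$. Thus, $T_\delta\bs T_\beta$.

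The family \eqref{eq:family} has fewer than $\mu$ members, so $X_\delta$ can be chosen if this family is centered. For $\delta=0$, note that $R_{\{0\}}$ has records of all levels. For $\delta>0$, by the monotonicity of the sets $T_\beta$ and $R_a$, it suffices to show that $T_\beta\cap\widehat{R_{a\cup\{\delta\}}}$ is unbounded whenever $\max a=\beta<\delta$. The set $X_\beta\cap\widehat{R_a}$ is unbounded. By \eqref{eq:extend}, the map induced by $\psi$ sends all but a bounded part of it into $T_\beta\cap\widehat{R_{a\cup\{\delta\}}}$. As $\psi$ preserves levels, the image is unbounded.

\smallskip
\emph{Step 4: The neighborhoods.}
By Lemmas \ref{lem:tower} and \ref{lem:tame}(3), there is an escaping sequence $\seq{u_j:j<\kappa}$ that is eventually in each $T_\delta$. For each $k$, and for all $\gamma<\delta<\mu$, the sets $S\sm S_{<k}$ and $\varphi_\delta^{-1}[R_{\{\gamma,\delta\}}]$ belong to $u_j$ eventually.

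For $\gamma<\mu$ and a record $h=(k,x,m,d)$ with $g_\gamma(k)\in x$, let $w^\gamma_h=m(g_\gamma(k))$. For all other $h\in\bH$, let $w^\gamma_h=\emptyset$. If $\gamma<\delta$, $h$ has level $k$, and $\varphi_\delta(h)\in R_{\{\gamma,\delta\}}$, then
\begin{gather}
w^\gamma_h\sub W_\delta(k),\label{eq:upper}\\
D_{c(\gamma,\delta)}(k)\sub w^\gamma_h\quad\text{or}\quad D_{c(\gamma,\delta)}(k)\sub w^\delta_h.\label{eq:lower}
\end{gather}
Indeed, $w^\gamma_h\cup W_\delta(k)=W_\delta(k)$, and \eqref{eq:lower} is an instance of \eqref{eq:record} in $h$.

Consider the open sets $N^\gamma_j=\lim_{u_j}[w^\gamma_h]$. Given $\beta,\gamma<\mu$, apply \eqref{eq:upper} and \eqref{eq:gap} with some $\delta>\beta,\gamma$. We obtain that $N^\gamma_j\sub O_\beta$ eventually. It remains to find $\gamma$ such that every $y\in Y$ belongs to $N^\gamma_j$ for unboundedly many $j$, for then the sets $U_k=\bigcup_{j\ge k}N^\gamma_j$ are as required.

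Suppose that there is no such $\gamma$. For each $\gamma<\theta^+$, choose $y_\gamma\in Y$ such that $y_\gamma\notin N^\gamma_j$ eventually. For some $\alpha<\theta$, the set $\Gamma=\{\gamma<\theta^+:y_\gamma\in Y_\alpha\}$ has cardinality $\theta^+$. Take $\delta\in\Gamma$ with $|\Gamma\cap\delta|=\theta$. By the choice of $c$, there is $\gamma\in\Gamma\cap\delta$ with $c(\gamma,\delta)\ge\alpha$. By \eqref{eq:gap}, both $y_\gamma$ and $y_\delta$ are eventually in $[D_{c(\gamma,\delta)}(k)]$. As each $u_j$ is an ultrafilter, \eqref{eq:lower} shows that, for all large $j$, $y_\gamma\in N^\gamma_j$ or $y_\delta\in N^\delta_j$. This contradicts the choice of these points.
\end{proof}

\subsection{Linear refinements by tame sets}
The assertion $\sN(Y,\mu)$ supplies the pieces from which positive pseudointersections are assembled.

\begin{lem}\label{lem:pieces}
Let $\cB$ and $\cT$ be families of subsets of a set of cardinality $\kappa$, such that each member of $\cB$ meets each member of $\cT$. Assume that $|\cT|\le\mu$, and that $\sN(Y,\mu)$ holds whenever $|Y|\le|\cB|$. Then $\cT$ is the union of an increasing sequence $\seq{\cT_j:j<\kappa}$ such that, for all $B\in\cB$ and $j<\kappa$, some small subset of $B$ meets every member of $\cT_j$.
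\end{lem}
\begin{proof}
We may assume that the underlying set is $\kappa$. Let $y_B$ denote the characteristic function of $B$. For $T\in\cT$, the set
$$O_T=\{y\in\bH^\kappa:y(\xi)=1\text{ for some }\xi\in T\}$$
is a neighborhood of $Y=\{y_B:B\in\cB\}$. Let $\seq{U_j:j<\kappa}$ be given by $\sN(Y,\mu)$, and put $\cT_j=\{T\in\cT:U_j\sub O_T\}$. Given $B$ and $j$, take $\zeta<\kappa$ with $[y_B\rest\zeta]\sub U_j$. Then $y_{B\cap\zeta}\in U_j$, and thus $B\cap\zeta$ meets every member of $\cT_j$.
\end{proof}

\begin{lem}\label{lem:tamepos}
Assume the hypotheses of Lemma \ref{lem:core}. Let $\cB$ and $\cT$ be nonempty families of tame sets, with $|\cB|<\mu$ and $|\cT|\le\mu$. Assume that $\cB$ is closed under finite intersections, and that $B\cap T$ is unbounded for all $B\in\cB$ and $T\in\cT$. Then $\cB$ has a tame pseudointersection $P$ such that $P\cap T$ is unbounded for all $T\in\cT$.
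\end{lem}
\begin{proof}
We may assume that $B\sm K_k\in\cB$ and $T\sm K_k\in\cT$ for all $B\in\cB$, $T\in\cT$ and $k<\kappa$. The set $Z=K\cap M$ has cardinality $\kappa$, and it meets each $B\cap T$ by Lemma \ref{lem:tame}(3). By Lemma \ref{lem:core}, we may apply Lemma \ref{lem:pieces} to the traces of $\cB$ and $\cT$ on $Z$. Let $\seq{\cT_j:j<\kappa}$ be the resulting increasing cover of $\cT$.

List the small subsets of $Z$ as $b_h$, for $h\in\bH$, each appearing $\kappa$ times. The sets
$$\{h:b_h\sub B\}\quad(B\in\cB),\qquad\{h:b_h\text{ meets every member of }\cT_j\}\quad(j<\kappa)$$
are fewer than $\mu$ in number, and their finite intersections have cardinality $\kappa$. Let $\seq{u_i:i<\kappa}$ be given by Lemma \ref{lem:seq}. Choose small sets $s_i\in u_i$, and put
$$c_i=\bigcap\Bigl\{\,\overline{\textstyle\bigcup_{h\in s}b_h}:s\in u_i,\ s\sub s_i\Bigr\}.$$
This is the intersection of a downward directed family of compact sets. It belongs to $M$, since $u_i$ and $\seq{b_h:h\in s_i}$ do.

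Each $B\in\cB$ is closed, and therefore contains $c_i$ eventually. Let $T\in\cT$. For all large $i$, the closed set $T$ meets each set in the displayed family, and by compactness it meets $c_i$. Passing to a subsequence, we may assume that each $c_i$ is nonempty and disjoint from $K_i$. Let $P$ be given by Lemma \ref{lem:tame}(4). It meets $T\sm K_k$ for all $T\in\cT$ and $k<\kappa$.
\end{proof}

We can now run the recursion of \cite[Lemma 2.1]{MST}.

\begin{thm}\label{thm:uf}
The assertion $\sP(\mu)$ holds whenever $\kappa\le\mu<\ft(\kappa)$.

In particular, let $\cA$ be a family of fewer than $\ft(\kappa)$ subsets of $\kappa$ whose finite intersections have cardinality $\kappa$. Then there are ultrafilters $u_j$ on $\kappa$, for $j<\kappa$, such that $u_j$ contains a small subset of $\kappa\sm j$ and each $A\in\cA$ belongs to $u_j$ eventually.
\end{thm}
\begin{proof}
We use induction on $\mu$. We already have $\sP(\kappa)$. Let $\mu>\kappa$, and let $\{A_\alpha:\alpha<\mu\}$ be a centered family of tame sets. We choose a $\bs$-decreasing sequence of tame sets $B_\alpha\sub A_\alpha$, keeping the families
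$$\cA_\alpha=\{A_\beta:\beta<\mu\}\cup\{B_\beta:\beta<\alpha\}$$
centered. This requirement is preserved at limit steps.

At step $\alpha$, let $\cB$ consist of $K$ and the finite intersections of the sets $B_\beta$, for $\beta<\alpha$. Let $\cT$ consist of the finite intersections of members of $\cA_\alpha$. Take $P$ from Lemma \ref{lem:tamepos}, and put $B_\alpha=P\cap A_\alpha$. Then $\cA_{\alpha+1}$ is centered.

By Lemma \ref{lem:tower}, the sequence $\seq{B_\alpha:\alpha<\mu}$ has a tame pseudointersection. This proves $\sP(\mu)$.

For the last assertion, add the sets $\kappa\sm k$ to $\cA$, apply Lemma \ref{lem:seq}, and pass to a subsequence with $\kappa\sm j\in u_j$ for all $j$.
\end{proof}

Together with Lemma \ref{lem:PN}, this gives a statement that does not mention ultrafilters.

\begin{cor}\label{cor:N}
If $|Y|<\ft(\kappa)$ and $\mu<\ft(\kappa)$, then $\sN(Y,\mu)$ holds.\qed
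\end{cor}

The first assertion below is the $\kappa$-analogue of the fact that sets of reals of size less than $\ft$ are Q-sets. Its consequence for cardinal arithmetic is due to Shelah and Spasojevi\'c \cite{SS}.

\begin{cor}\label{cor:Q}
Let $X\sub2^\kappa$ and $|X|<\ft(\kappa)$. Then every subset of $X$ is an intersection of $\kappa$ relatively open sets. Consequently, $2^\mu=2^\kappa$ whenever $\kappa\le\mu<\ft(\kappa)$, and $\ft(\kappa)\le\cf(2^\kappa)$.
\end{cor}
\begin{proof}
Given $Y\sub X$, apply Corollary \ref{cor:N} to the neighborhoods $\bH^\kappa\sm\{x\}$ of $Y$, for $x\in X\sm Y$. Then $Y=X\cap\bigcap_kU_k$. There are only $2^\kappa$ sequences of open sets of length $\kappa$, so $2^{|X|}\le2^\kappa$. The last inequality follows by K\"onig's theorem.
\end{proof}

\section{Results on the pseudointersection number}\label{sec:sets}

\subsection{Positive pseudointersections}
A set $T$ is \emph{$\cB$-positive} if the family $\cB\cup\{T\}$ is $\kappa$-centered. In the following lemma, the number of positive sets need not be smaller than $\fp(\kappa)$.

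\begin{lem}\label{lem:pos}
Assume that $\kappa\le\lambda<\fp(\kappa)$ and $\lambda^{<\kappa}<\ft(\kappa)$. Let $\cB$ be a family of at most $\lambda$ subsets of $\kappa$, and let $\cT$ be a nonempty family of fewer than $\ft(\kappa)$ sets that are $\cB$-positive. Then $\cB$ has a pseudointersection $P$ such that $|P\cap T|=\kappa$ for all $T\in\cT$.
\end{lem}
\begin{proof}
We may assume that $T\sm k\in\cT$ for all $T\in\cT$ and $k<\kappa$. Let $\cB'$ consist of the intersections of the small subfamilies of $\cB$. Then $|\cB'|<\ft(\kappa)$. By Corollary \ref{cor:N}, Lemma \ref{lem:pieces} applies to $\cB'$ and $\cT$, and gives families $\cT_j$.

List the small subsets of $\kappa$ as $b_\xi$, for $\xi<\kappa$, each appearing $\kappa$ times. The sets
$$\{\xi:b_\xi\sub B\}\quad(B\in\cB),\qquad\{\xi:b_\xi\text{ meets every member of }\cT_j\}\quad(j<\kappa)$$
form a $\kappa$-centered family of size at most $\lambda$. Let $X$ be a pseudointersection of this family, and put $P=\bigcup_{\xi\in X}b_\xi$. For $B\in\cB$, the set $P\sm B$ is covered by fewer than $\kappa$ small sets, so $P\as B$. Also, $P$ meets $T\sm k$ for all $T\in\cT$ and $k<\kappa$.
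\end{proof}

\subsection{Linear refinements modulo a filter}
Every ordinal below $\lambda^+$ has at most $\lambda$ predecessors. We code the list of these predecessors by a single $\kappa$-sequence, using a form of almost disjoint coding \cite{JS}.

\begin{lem}\label{lem:mod}
Assume that $\kappa\le\lambda<\fp(\kappa)$ and $\lambda^+<\fb(\kappa)$. Let $\{A_\delta:\delta<\lambda^+\}\sub[\kappa]^\kappa$ be $\kappa$-centered. Then there are a set $\Omega$ of cardinality $\kappa$, a map $\pi\colon\Omega\to\kappa$, a family $\cB$ of at most $\lambda$ subsets of $\Omega$, and sets $T_\delta\sub\Omega$, for $\delta<\lambda^+$, such that:
\begin{enumerate}
\item $\pi[T_\delta]\sub A_\delta$ for all $\delta$;
\item for each $k<\kappa$, there is $B\in\cB$ with $\pi[B]\sub\kappa\sm k$;
\item for all $\beta<\delta$, there is $B\in\cB$ with $T_\delta\cap B\sub T_\beta$;
\item each $T_\delta$ is $\cB$-positive.
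\end{enumerate}
\end{lem}
\begin{proof}
Fix distinct $y_\eps\in2^\kappa$, for $\eps<\lambda$, and surjections $e_\delta\colon\lambda\to\delta$, for $0<\delta<\lambda^+$. A \emph{table} is a pair $(\xi,\tau)$, where $\xi<\kappa$ and $\tau$ is a function from a small subset of $2^\xi$ into $\bH^\xi$. There are $\kappa$ tables, and all belong to $\bH$.

By recursion on $\delta<\lambda^+$, we define $z_\delta\in\bH^\kappa$ of the form
$$z_\delta(j)=(i^\delta_j,\xi^\delta_j,\tau^\delta_j).$$
Here $i^\delta_j=1$ if $j\in A_\delta$ and $i^\delta_j=0$ otherwise, and $(\xi^\delta_j,\tau^\delta_j)$ is a table with $\xi^\delta_j\ge j$.

For $\delta=0$, use the tables $(j,\emptyset)$. Let $\delta>0$. For $\eps<\lambda$ and $k<\kappa$, consider the set of tables $(\xi,\tau)$ such that
$$\xi\ge k\quad\text{and}\quad\tau(y_\eps\rest\xi)=z_{e_\delta(\eps)}\rest\xi.$$
These sets form a $\kappa$-centered family, since fewer than $\kappa$ of the sequences $y_\eps$ have distinct restrictions to every large enough $\xi$. As $\lambda<\fp(\kappa)$, the family has a pseudointersection. Choose from it tables $(\xi^\delta_j,\tau^\delta_j)$ with $\xi^\delta_j\ge j$. For each $\eps$, we then have
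\begin{equation}\label{eq:code}
\tau^\delta_j(y_\eps\rest\xi^\delta_j)=z_{e_\delta(\eps)}\rest\xi^\delta_j\quad\text{for all large enough }j<\kappa.
\end{equation}

Let $\zeta<\kappa$ be a nonzero limit ordinal, $z,z'\in\bH^\zeta$, and $y\in2^\zeta$. We draw an \emph{arrow from $z$ to $z'$ with label $y$} if, for all large enough $j<\zeta$, $z(j)$ is a triple $(i,\xi,\tau)$ such that $(\xi,\tau)$ is a table, $j\le\xi<\zeta$, and $\tau(y\rest\xi)=z'\rest\xi$. These ordinals $\xi$ are cofinal in $\zeta$, so at most one arrow with a given label leaves $z$. No arrow leaves $z_0\rest\zeta$.

As $\lambda^+<\fb(\kappa)$, some $f\in\kappa^\kappa$ eventually dominates each of the functions $j\mapsto\xi^\delta_j$. Let $C$ be the club of nonzero limit ordinals below $\kappa$ that are closed under $f$. By \eqref{eq:code}, the following holds for all $\delta>0$ and $\eps<\lambda$.
\begin{itemize}
\item[$(*)$] For all large enough $\zeta\in C$, there is an arrow from $z_\delta\rest\zeta$ to $z_{e_\delta(\eps)}\rest\zeta$ with label $y_\eps\rest\zeta$.
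\end{itemize}

Let $\Omega$ be the set of triples $(\zeta,s,x)$ such that $\zeta\in C$, $s$ is a small subset of $2^\zeta$, and $x<\zeta$. Put $\pi(\zeta,s,x)=x$. Let $\cB$ consist of the sets
$$B_{\eps,k}=\{(\zeta,s,x)\in\Omega:y_\eps\rest\zeta\in s\text{ and }x\ge k\}\qquad(\eps<\lambda,\ k<\kappa).$$
Let $T_\delta$ be the set of $(\zeta,s,x)\in\Omega$ with the following property: whenever $z$ can be reached from $z_\delta\rest\zeta$ by a finite, possibly empty, path of arrows with labels in $s$, the value $z(x)$ is a triple with first entry $1$.

The empty path gives (1), and (2) is clear. For (3), write $\beta=e_\delta(\eps)$, and let $k$ be a threshold for $(*)$. If $(\zeta,s,x)\in B_{\eps,k}$, then $\zeta>k$, and there is an arrow from $z_\delta\rest\zeta$ to $z_\beta\rest\zeta$ with label in $s$. Every sequence reachable from $z_\beta\rest\zeta$ is then reachable from $z_\delta\rest\zeta$. Thus, $T_\delta\cap B_{\eps,k}\sub T_\beta$.

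For (4), let $a\sub\lambda$ be small and let $k<\kappa$. Let $E$ be the least set containing $\delta$ such that $e_\beta(\eps)\in E$ whenever $0<\beta\in E$ and $\eps\in a$. As $\kappa$ is uncountable, $E$ is small. Choose $x\ge k$ in $\bigcap_{\beta\in E}A_\beta$.

Let $\zeta\in C$ be greater than $x$ and than the thresholds of $(*)$ for all pairs in $(E\sm\{0\})\times a$. Put $s=\{y_\eps\rest\zeta:\eps\in a\}$. By $(*)$ and the uniqueness of arrows, every sequence reachable from $z_\delta\rest\zeta$ with labels in $s$ is $z_\beta\rest\zeta$ for some $\beta\in E$. Hence,
$$(\zeta,s,x)\in T_\delta\cap\bigcap_{\eps\in a}B_{\eps,k}.$$
There are $\kappa$ possible choices of $\zeta$, which proves (4).
\end{proof}

\subsection{The equality $\fp(\kappa)=\ft(\kappa)$}

\begin{thm}\label{thm:main}
If $\fp(\kappa)$ is a successor cardinal, then $\ft(\kappa)\le\fp(\kappa)^{<\kappa}$.
\end{thm}
\begin{proof}
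Let $\fp(\kappa)=\lambda^+$, so that $\lambda\ge\kappa$. Let $\cA=\{A_\delta:\delta<\lambda^+\}$ be a $\kappa$-centered family with no pseudointersection. Suppose that $(\lambda^+)^{<\kappa}<\ft(\kappa)$. Then $\lambda^+<\ft(\kappa)\le\fb(\kappa)$ and $\lambda^{<\kappa}<\ft(\kappa)$.

Take $\Omega$, $\pi$, $\cB$ and the sets $T_\delta$ from Lemma \ref{lem:mod}. By Lemma \ref{lem:pos}, $\cB$ has a pseudointersection $P$ with $|P\cap T_\delta|=\kappa$ for all $\delta$. Put
$$L_\delta=\pi[P\cap T_\delta]\sub A_\delta.$$
By Lemma \ref{lem:mod}(2), the restriction of $\pi$ to $P$ has small fibers, so $|L_\delta|=\kappa$. By Lemma \ref{lem:mod}(3), $P\cap T_\delta\as P\cap T_\beta$ for $\beta<\delta$, so $L_\delta\as L_\beta$. As small subsets of $\lambda^+$ are bounded, the sequence $\seq{L_\delta:\delta<\lambda^+}$ is $\kappa$-centered.

Thus, $\cA$ has a linear refinement of length $\lambda^+<\ft(\kappa)$. A pseudointersection of this refinement is a pseudointersection of $\cA$, a contradiction.
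\end{proof}

\begin{cor}\label{cor:main}
Each of the following assumptions implies that $\fp(\kappa)=\ft(\kappa)$:
\begin{enumerate}
\item $\fp(\kappa)<\kappa^{+\omega}$.
\item $\cf(2^\kappa)<\kappa^{+\omega}$.
\item $\fp(\kappa)$ is a successor cardinal, and the Singular Cardinal Hypothesis holds.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Small subsets of $\kappa^{+(n+1)}$ are bounded. By induction on $n$, it follows that $(\kappa^{+n})^{<\kappa}=\kappa^{+n}$ for all $n<\omega$. Apply Theorem \ref{thm:main}.

(2) By Corollary \ref{cor:Q}, this assumption implies (1).

(3) Under the Singular Cardinal Hypothesis, $\mu^\theta=\mu$ whenever $2^\theta<\mu$ and $\theta<\cf(\mu)$ \cite[Theorem 5.22]{Jech}. This applies to $\mu=\fp(\kappa)$ and all infinite $\theta<\kappa$. Thus, $\fp(\kappa)^{<\kappa}=\fp(\kappa)$.
\end{proof}

\section{Open problems}

The exponent in Theorem \ref{thm:main} comes from Lemma \ref{lem:pos}, where all small intersections of members of $\cB$ must be considered. It can first matter when $\fp(\kappa)=\kappa^{+\omega+1}$.

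\begin{prob}
Can the Singular Cardinal Hypothesis be removed from Corollary \ref{cor:main}(3)?
\end{prob}

For $\kappa=\omega$, the bound in Theorem \ref{thm:uf} is optimal.

\begin{prob}
Is there always a family of size $\ft(\kappa)$, with finite intersections of cardinality $\kappa$, that has no sequence of ultrafilters as in Theorem \ref{thm:uf}?
\end{prob}

Our standing assumption $\kappa^{<\kappa}=\kappa$ allowed us to treat small sets, records and tables as points of a set of cardinality $\kappa$.

\begin{prob}
Does $\fp(\aleph_1)=\aleph_3$ imply $\ft(\aleph_1)=\aleph_3$ without the Continuum Hypothesis?
\end{prob}

\begin{thebibliography}{99}

\bibitem{BG} O. Ben-Neria and S. Garti, \emph{On configurations concerning cardinal characteristics at regular cardinals}, J. Symb. Log. \textbf{85} (2020); arXiv:1905.06067.

\bibitem{BFFM} A. D. Brooke-Taylor, V. Fischer, S. D. Friedman and D. C. Montoya, \emph{Cardinal characteristics at $\kappa$ in a small $\mathfrak u(\kappa)$ model}, Ann. Pure Appl. Logic \textbf{168} (2017); arXiv:1511.02687.

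\bibitem{FMSS} V. Fischer, D. C. Montoya, J. Schilhan and D. T. Soukup, \emph{Towers and gaps at uncountable cardinals}, Fund. Math. \textbf{257} (2022); arXiv:1906.00843.

\bibitem{Garti} S. Garti, \emph{Pity on $\lambda$}, arXiv:1103.1947.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JS} R. B. Jensen and R. M. Solovay, \emph{Some applications of almost disjoint sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 84--104.

\bibitem{MST} M. Machura, S. Shelah and B. Tsaban, \emph{The linear refinement number and selection theory}, Fund. Math. \textbf{234} (2016), 15--40.

\bibitem{MS} M. Malliaris and S. Shelah, \emph{Cofinality spectrum theorems in model theory, set theory, and general topology}, J. Amer. Math. Soc. \textbf{29} (2016), 237--297.

\bibitem{Roth} F. Rothberger, \emph{On some problems of Hausdorff and of Sierpi\'nski}, Fund. Math. \textbf{35} (1948), 29--46.

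\bibitem{Sh885} S. Shelah, \emph{A comment on ``$\fp<\ft$''}, Canad. Math. Bull. \textbf{52} (2009), 303--314.

\bibitem{SS} S. Shelah and Z. Spasojevi\'c, \emph{Cardinal invariants $\fb_\kappa$ and $\ft_\kappa$}, Publ. Inst. Math. (Beograd) (N.S.) \textbf{72} (2002); arXiv:math/0003141.

\end{thebibliography}

\end{document}
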